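\documentclass[final,3p,times]{elsarticle}

\usepackage[colorlinks=true]{hyperref}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{rA}{Theorem~\ref{thmA}}
\newtheorem*{rB}{Theorem~\ref{thmB}}
\newtheorem*{rC}{Theorem~\ref{thmC}}

\theoremstyle{definition}
\newtheorem{sn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{que}[thm]{Question}
\newtheorem*{note}{Note}
\newtheorem*{sdt}{Standing terminology}
\newtheorem*{sh}{Standing hypothesis}

\numberwithin{equation}{section}
\newcommand{\cls}{\mathrm{cls}\,}
\newcommand{\RP}{\mathbf{RP}}

\begin{document}

\begin{frontmatter}
\title{Almost automorphy of higher order and recurrence along sums with bounded gaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $SG_d$-set consists of the finite sums of terms of a fixed sequence in which consecutive indices differ by at most $d$. We prove that every $\mathrm{Nil}_d$-$\mathrm{Bohr}_0$ set meets every $SG_d$-set, which answers a question of Host and Kra. It follows that a point of a minimal system is $d$-step almost automorphic if and only if it is $SG_d^*$-recurrent. The same method bounds the gaps in the IP van der Waerden and IP Szemer\'edi theorems. Any $d$ commuting IP-systems recur simultaneously along an index set with gaps at most $d$ in a minimal flow, which is optimal, and with gaps at most $d+1$ in a probability space. We also bound the gaps in the IP polynomial Szemer\'edi theorem.
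\end{abstract}

\begin{keyword}
Almost automorphy; nilflow; $\mathrm{Nil}_d$-Bohr set; multiple recurrence; IP-system.

\medskip
\MSC[2020] 37B20 $\cdot$ 37B05 $\cdot$ 37A30 $\cdot$ 05D10
\end{keyword}
\end{frontmatter}

\section{Introduction}\label{sec1}

\begin{sdt}
The following conventions hold in the whole paper.
\begin{enumerate}
\item $T$ is a discrete abelian group, written additively, and $d$ is a positive integer.
\item A \textit{flow} $(T,X)$ is an action of $T$ by homeomorphisms of a compact Hausdorff space $X$. For $x\in X$ and $U\subseteq X$ we put $N(x,U)=\{g\in T\,|\,gx\in U\}$.
\item The letter $\alpha$ stands for a non-empty finite subset of $\mathbb N=\{1,2,\dotsc\}$. For a sequence $(p_n)$ in $T$ we put $p_\alpha=\sum_{n\in\alpha}p_n$. For commuting maps $R_n$ we put $R_\alpha=\prod_{n\in\alpha}R_n$.
\end{enumerate}
\end{sdt}

\begin{description}
\item[A.] The almost automorphic (a.a.) points of a minimal flow have two classical descriptions. By Veech~\cite{V65}, they are the points at which the map onto the maximal equicontinuous factor is one-to-one. By Furstenberg~\cite[Theorem~9.13]{Fur}, they are the $\Delta^*$-recurrent points: each of their return sets meets every set of differences $\{s_n-s_m\,|\,m<n\}$. Dai~\cite{Dai} gave a complete proof of the first description for arbitrary phase groups and extended the second to surjective semiflows. See \cite{BDGL} for recent work on $\Delta^*$-sets.

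\item[B.] Veech's description has a version of every order $d$, with $d$-step nilflows in place of rotations \cite{HKM,SY,HSY}. To extend Furstenberg's description, one needs a purely additive condition that plays the part of $\Delta^*$-recurrence at order $d$.

\item[C.] Host and Kra~\cite{HK11} introduced a natural candidate, the sums with gaps at most $d$. They proved that a set of integers meeting all sets of such sums agrees with a superset of a return set of a $d$-step nilflow on arbitrarily long intervals. They asked whether, conversely, the return sets of a $d$-step nilflow always meet all sets of such sums.
\end{description}

We answer this question affirmatively, and so obtain Furstenberg's description in every order. We also show that the phenomenon is not special to nilflows: sums with bounded gaps suffice for multiple recurrence in every minimal flow and in every measure-preserving system.

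\subsection{Basic notation}

\begin{sn}[{cf.~\cite{HK11}}]\label{defSG}
$\,$
\begin{enumerate}
\item A set $\alpha$ is \textit{$d$-connected} if any two consecutive elements of $\alpha$ differ by at most $d$.
\item For an infinite sequence $P=(p_n)$ in $T$, put $SG_d(P)=\{p_\alpha\,|\,\alpha\textrm{ is }d\textrm{-connected}\}$.
\item A subset of $T$ is an \textit{$SG_d^*$-set} if it meets $SG_d(P)$ for every $P$.
\item A point $x$ of a flow is \textit{$SG_d^*$-recurrent} if $N(x,U)$ is an $SG_d^*$-set for every neighborhood $U$ of $x$.
\end{enumerate}
The $1$-connected sets are the intervals, so $SG_1(P)$ is the set of differences of the partial sums of $P$. With no restriction on $\alpha$ one gets the IP-set generated by $P$.
\end{sn}

\begin{sn}[{cf.~\cite{HK11,HK18}}]
Let $L$ be a nilpotent Lie group of class at most $d$, not necessarily connected, and let $\Gamma$ be a discrete cocompact subgroup. A homomorphism $\tau\colon T\to L$ makes $T$ act on $L/\Gamma$ by translations. This is a \textit{$d$-step nilflow}. A \textit{$\mathrm{Nil}_d$-$\mathrm{Bohr}_0$ set} is a set containing $N(x,U)$ for some point $x$ of a $d$-step nilflow and some neighborhood $U$ of $x$.
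\end{sn}

\begin{sn}[{cf.~\cite{HKM,HSY}}]\label{defRP}
Let $(\mathbb Z,X)$ be a minimal flow on a compact metric space.
\begin{enumerate}
\item We write $y\in\RP^{[d]}[x]$ if for every $\varepsilon>0$ there are $x',y'$ within $\varepsilon$ of $x,y$ respectively, and integers $n_1,\dotsc,n_d$, such that $\mathrm{dist}(n_\alpha x',n_\alpha y')<\varepsilon$ for all $\alpha\subseteq\{1,\dotsc,d\}$.
\item The point $x$ is \textit{$d$-step a.a.} if $\RP^{[d]}[x]=\{x\}$.
\end{enumerate}
By \cite{HKM,SY}, $\RP^{[d]}$ is a closed invariant equivalence relation, and $X/\RP^{[d]}$ is the largest factor of $X$ that is an inverse limit of $d$-step nilflows.
\end{sn}

Our proofs take place in the Stone--\v{C}ech compactification $\beta T$. We write its operation multiplicatively and denote its identity, the zero of $T$, by $1$. A bounded function $\phi$ on $T$ extends continuously to $\beta T$, and
\[
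\phi(pq)=\lim_{g\to p}\lim_{h\to q}\phi(g+h).
\]
The product $pq$ is continuous in $p$. The semigroup $\beta T$ acts on every flow by $px=\lim_{g\to p}gx$. We use three standard facts about a closed subsemigroup $\Sigma$ of $\beta T$; see \cite{HS}.
\begin{enumerate}
\item[(S1)] $\Sigma$ contains an idempotent. For every idempotent $f\in\Sigma$ there is a minimal idempotent $e$ of $\Sigma$ with $fe=e$.
\item[(S2)] If $e$ is a minimal idempotent of $\Sigma$, then $e\Sigma e$ is a group, and for every $y\in\Sigma$ there is $c\in\Sigma$ with $cye=e$.
\item[(S3)] If $B_1,B_2,\dotsc$ are members of an idempotent ultrafilter, there is a sequence $(g_n)$ with $g_\alpha\in B_{\min\alpha}$ for all $\alpha$.
\end{enumerate}
A subset of $T$ is \textit{central} if it belongs to a minimal idempotent of $\beta T$. Every finite partition of $T$ has a central cell.

\subsection{Main statements}

\subsubsection{Nilflows and almost automorphy of order $d$}

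\begin{thm}\label{thmA}
For every sequence $P$ in $T$ there is $q\in\mathrm{cls}_{\beta T}SG_d(P)$ that acts as the identity on every $d$-step nilflow. In particular, every $\mathrm{Nil}_d$-$\mathrm{Bohr}_0$ set is an $SG_d^*$-set.
\end{thm}

For $T=\mathbb Z$, the last sentence is what Host and Kra asked for. The closest earlier result that we know is due to Konieczny~\cite{Ko}. He proved that $\mathrm{Nil}_d$-$\mathrm{Bohr}_0$ sets of integers are $SG_k^*$-sets for a larger $k$, explicitly bounded in terms of $d$, and he treated polynomial maps into tori as a model case.

\begin{thm}[{cf.~\cite[Theorem~9.13]{Fur} for $d=1$}]\label{thmB}
Let $(\mathbb Z,X)$ be a minimal flow on a compact metric space. A point of $X$ is $d$-step a.a. if and only if it is $SG_d^*$-recurrent.
\end{thm}

The ``if'' part comes from the work of Huang, Shao and Ye~\cite{HSY}. The ``only if'' part is new. Together with Definition~\ref{defRP}, the theorem gives the following.

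\begin{cor}\label{corB}
A minimal $\mathbb Z$-flow on a compact metric space is an inverse limit of $d$-step nilflows if and only if all of its points are $SG_d^*$-recurrent.
\end{cor}

\begin{note}
Bergelson and Leibman~\cite{BL} characterized inverse limits of nilflows by $\mathrm{IP}_r^*$-recurrence, where $r$ depends on the neighborhood. Corollary~\ref{corB} also identifies the step. In particular it shows that $SG_d^*$ cannot be replaced by $SG_{d-1}^*$ in Theorem~\ref{thmA}.
\end{note}

\subsubsection{Van der Waerden's theorem with bounded gaps}

The IP van der Waerden theorem of Furstenberg and Weiss~\cite{FW} produces an index set $\alpha$ but gives no control on its gaps. We find the optimal bound.

\begin{thm}\label{thmC}
Let $G$ be an abelian group, let $(p_{j,n})_{n\ge1}$, $0\le j\le d$, be sequences in $G$, and let $C\subseteq G$ be central. Then there are $g\in G$ and a $d$-connected set $\alpha$ such that
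\[
g+p_{0,\alpha},\ g+p_{1,\alpha},\ \dotsc,\ g+p_{d,\alpha}\in C.
\]
Consequently, if $(G,X)$ is a minimal flow and $U\subseteq X$ is open and non-empty, there are $x\in X$ and a $d$-connected $\alpha$ with $p_{j,\alpha}x\in U$ for all $j$.
\end{thm}

The bound $d$ cannot be lowered (Example~\ref{exa}). Theorem~\ref{thmC} is not a formal consequence of Theorem~\ref{thmA}: Alweiss~\cite{Al} constructed a set that meets all $\mathrm{Nil}$-$\mathrm{Bohr}_0$ sets and yet is not a set of double recurrence.

\subsubsection{Szemer\'edi's theorem with bounded gaps}

The next theorem strengthens the IP Szemer\'edi theorem of Furstenberg and Katznelson~\cite{FK85}.

\begin{thm}\label{thmD}
For every $d\ge1$ and $\delta>0$ there are $N\in\mathbb N$ and $c>0$ with the following property. Let $R_{j,n}$, $1\le j\le d$, $1\le n\le N$, be commuting invertible measure-preserving transformations of a probability space $(X,\mu)$, and let $\mu(A)\ge\delta$. Then some $(d+1)$-connected set $\alpha\subseteq\{1,\dotsc,N\}$ satisfies
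\[
\mu\bigl(A\cap R_{1,\alpha}^{-1}A\cap\dotsm\cap R_{d,\alpha}^{-1}A\bigr)>c.
\]
\end{thm}

Theorem~\ref{thmC}, Theorem~\ref{thmD} and Furstenberg's correspondence principle give the following.

\begin{cor}
Let $P$ be a sequence of positive integers. Every finite coloring of $\mathbb Z$ has a monochromatic arithmetic progression of length $d+1$ with difference in $SG_d(P)$. Every set of integers of positive upper Banach density contains an arithmetic progression of length $d+1$ with difference in $SG_{d+1}(P)$.
\end{cor}

The gaps in the IP polynomial Szemer\'edi theorem of Bergelson and McCutcheon~\cite{BM} can be bounded as well.

\begin{thm}\label{thmE}
For all $l,D\ge1$ there is $m\ge1$ with the following property. Let $R$ be a measure-preserving action of $\mathbb Z^r$ on a probability space $(X,\mu)$, let $\mu(A)>0$, and let $Q_1,\dotsc,Q_l\colon\mathbb Z\to\mathbb Z^r$ be polynomials of degree at most $D$ that vanish at $0$. Then
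\[
\bigl\{n\in\mathbb Z\,\big|\,\mu\bigl(A\cap R^{-Q_1(n)}A\cap\dotsm\cap R^{-Q_l(n)}A\bigr)>0\bigr\}
\]
is an $SG_m^*$-set.
\end{thm}

Both theorems follow from a transfer principle, Theorem~\ref{transfer}. It says that the closure of $SG_{d+1}(P)$ contains an ultrafilter that no $(d+1)$-fold correlation can distinguish from an idempotent. Positivity along idempotents is then taken from \cite{FK91} and \cite{BM}. We are not aware of an earlier bound on the gaps in these multiple recurrence theorems.

\medskip
All the proofs follow one scheme, set up in $\S\ref{sec2}$. We split $\mathbb N$ into residue classes and build $\alpha$ by switching the classes on and off at widely separated times. The set $\alpha$ is connected as long as some class is on. A break, during which all classes are off, is represented by an element of $\beta T$. We cancel its effect by means of a commutator identity, using one more residue class for each order of complexity.

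The use of a diagonal minimal idempotent in $\S\ref{sec4}$ comes from \cite{BFHK}. Lemma~\ref{nilcentral} is in the spirit of the work of Glasner~\cite{Gl} and Donoso~\cite{Do} on enveloping groups of nilflows, and its proof uses a group introduced by Green and Tao~\cite{GT}. The approximation in Lemma~\ref{central} is related to the reducible functions of Tao~\cite{Tao} and Walsh~\cite{Wa}.

Two questions remain open.

\begin{que}\label{que}
Is Theorem~\ref{thmD} true with a $d$-connected set $\alpha$? For $d=1$ it is, by Poincar\'e's argument. For $d\ge2$, Example~\ref{exa} shows that the optimal bound is $d$ or $d+1$, and we have not been able to decide which.
\end{que}

\begin{que}
Does Theorem~\ref{thmB} have a version for surjective semiflows on compact Hausdorff spaces, as the case $d=1$ does in \cite{Dai}?
\end{que}

\section{Loops and breaks in $\beta T$}\label{sec2}

This section reduces our theorems to one algebraic property, stated in Definition~\ref{remov}, and gives a criterion for proving that property by induction.

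\begin{sh}
We fix an integer $m\ge1$, a sequence $P=(p_n)$ in $T$, a subgroup $H$ of $T$, and an idempotent $\theta\in\beta H\subseteq\beta T$. Outside $\S\ref{sec4}$ we will have $H=\{0\}$ and $\theta=1$.
\end{sh}

For $1\le i\le m$ and $t\in\mathbb N$, let
\[
s_i(t)=\sum_{r=0}^{t-1}p_{rm+i}
\]
be the $t$th partial sum of $P$ along the $i$th residue class.

\begin{sn}
$\,$
\begin{enumerate}
\item An \textit{itinerary} is a sequence $S_0,\dotsc,S_l$, $l\ge0$, of subsets of $\{1,\dotsc,m\}$ in which $S_\nu$ is obtained from $S_{\nu-1}$ by adding or removing one element $i_\nu$.
\item Its \textit{value} at the times $t_1<\dotsm<t_l$ is $\sum_{\nu=1}^l\pm s_{i_\nu}(t_\nu)$. The sign is minus when $i_\nu$ is added and plus when it is removed.
\item For a family $\mathcal W$ of itineraries, let $\mathcal W(t)$ be the set of values of its members at times greater than $t$, and put
\[
[\mathcal W]=\bigcap_{t\in\mathbb N}\mathrm{cls}_{\beta T}\bigl(H+\mathcal W(t)\bigr).
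\]
\item A \textit{loop} is an itinerary with $S_0=S_l=\{1\}$. It is \textit{unbroken} if no $S_\nu$ is empty.
\item For $1\le k\le m$, let $\Omega_k=[\mathcal W]$, where $\mathcal W$ is the family of loops made of subsets of $\{1,\dotsc,k\}$. Define $\Sigma_k$ in the same way, using only the unbroken loops.
\end{enumerate}
\end{sn}

Fix a non-principal ultrafilter $\mathfrak t$ on $\mathbb N$ and functions $h_i,h_i'\colon\mathbb N\to H$. Put
\begin{equation}\label{letters}
u_i=\lim_{t\to\mathfrak t}\bigl(-s_i(t)+h_i(t)\bigr),\qquad
v_i=\lim_{t\to\mathfrak t}\bigl(s_i(t)+h_i'(t)\bigr),\qquad
b=v_1\theta u_1 .
\end{equation}
Thus $u_i$ switches the $i$th class on and $v_i$ switches it off. We call $b$ the \textit{break}.

\begin{lem}\label{loops}
The following hold.
\begin{enumerate}
\item[$(1)$] $\Sigma_k\subseteq\Omega_k$ are closed subsemigroups of $\beta T$. They contain $\beta H$ and increase with $k$.
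\item[$(2)$] $b\in\Omega_1$.
\item[$(3)$] $u_{k+1}\Omega_kv_{k+1}\subseteq\Sigma_{k+1}$ for $k<m$.
\item[$(4)$] $\theta u_1\Sigma_mv_1\theta\subseteq\cls\bigl(H+SG_m(P)\bigr)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that all members of $\mathcal W$ end at the set at which all members of $\mathcal W'$ begin, and let $\mathcal W\mathcal W'$ be the family of concatenations. We claim that
\begin{equation}\label{concat}
[\mathcal W][\mathcal W']\subseteq[\mathcal W\mathcal W'].
\end{equation}
Let $p\in[\mathcal W]$, $p'\in[\mathcal W']$ and $t\in\mathbb N$. For each $g\in H+\mathcal W(t)$ there is $t'\ge t$ with $g+H+\mathcal W'(t')\subseteq H+(\mathcal W\mathcal W')(t)$. Hence $gp'$ lies in the closure of $H+(\mathcal W\mathcal W')(t)$. Letting $g\to p$ proves \eqref{concat}.

An itinerary of length zero has value $0$, so its bracket is $\beta H$. If $i\notin S$, then $u_i$ lies in the bracket of the itinerary $S,S\cup\{i\}$, and $v_i$ lies in the bracket of $S\cup\{i\},S$. Now (1) and (2) follow from \eqref{concat}. So does (3), because adding $k+1$ to every set of a loop in $\{1,\dotsc,k\}$ does not change its values and leaves no empty set.

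For (4), consider an itinerary with $l\ge2$ in which exactly $S_0$ and $S_l$ are empty. Its value at $t_1<\dotsm<t_l$ is
\[
\sum_{\nu=1}^{l-1}\sum_{i\in S_\nu}\bigl(s_i(t_{\nu+1})-s_i(t_\nu)\bigr)=p_\alpha,\qquad
\alpha=\bigcup_{\nu=1}^{l-1}\{rm+i\,|\,t_\nu\le r<t_{\nu+1},\ i\in S_\nu\}.
\]
Each of the $l-1$ sets in this union is $m$-connected. For $1\le\nu\le l-2$, the non-empty sets $S_\nu$ and $S_{\nu+1}$ are nested, so they share an element $i$. The numbers $(t_{\nu+1}-1)m+i$ and $t_{\nu+1}m+i$ then join the $\nu$th set to the next one. So $\alpha$ is $m$-connected, and (4) follows from \eqref{concat}.
\end{proof}

A \textit{congruence} is an equivalence relation $\sim$ on $\beta T$ such that $p\sim p'$ implies $cp\sim cp'$ and $pc\sim p'c$ for all $c$.

\begin{sn}\label{remov}
The break is \textit{removable in $\Sigma_k$ modulo} a congruence $\sim$ if there are an idempotent $f\in\Sigma_k$ and an element $z\in\Sigma_k$ with $zbf\sim f$.
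\end{sn}

\begin{lem}\label{close}
If the break is removable in $\Sigma_m$ modulo $\sim$, there is $q\in\cls(H+SG_m(P))$ with $q=\theta q\theta$ and $q^2\sim q$.
\end{lem}

\begin{proof}
Take $f$ and $z$ as in Definition~\ref{remov} and put $q=\theta u_1fzv_1\theta$. By Lemma~\ref{loops}(4), $q$ lies in the stated closure. Moreover
\[
q^2=\theta u_1f\,(zbf)\,zv_1\theta\sim\theta u_1f\,f\,zv_1\theta=q.\qedhere
\]
\end{proof}

The next lemma passes from $k$ residue classes to $k+1$, and from a congruence $\sim$ to a second congruence $\sim'$.

\begin{lem}\label{step}
Let $k<m$, and suppose that the break is removable in $\Sigma_k$ modulo $\sim$. Write $u=u_{k+1}$ and $v=v_{k+1}$. Then there are an idempotent $f\in\Sigma_k$, an element $a\in\Omega_k$ and a minimal idempotent $e$ of $\Sigma_{k+1}$ such that:
\begin{enumerate}
\item[$(1)$] $a\sim f$, $fa=af=a$ and $fe=e$;
\item[$(2)$] $ufv$ and $uav$ belong to $\Sigma_{k+1}$;
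\item[$(3)$] if $yae\sim'y'e$ for some congruence $\sim'$ and some $y,y'\in\Sigma_{k+1}$, then the break is removable in $\Sigma_{k+1}$ modulo $\sim'$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ and $z$ as in Definition~\ref{remov}, put $a=fzbf$, and choose $e$ by (S1). Then (1) is clear, and (2) follows from Lemma~\ref{loops}. For (3), use (S2) to find $c\in\Sigma_{k+1}$ with $cy'e=e$. Then $cyfz\in\Sigma_{k+1}$ and
\[
(cyfz)\,b\,e=cyae\sim'cy'e=e.\qedhere
\]
\end{proof}

\section{Nilflows and almost automorphy of order $d$}\label{sec3}

In this section we prove Theorems~\ref{thmA} and \ref{thmB}. Write $p\equiv_kp'$ if $p$ and $p'$ act in the same way on every $k$-step nilflow with phase group $T$. This is a congruence.

We use two standard facts; see \cite[Chapters~10 and 11]{HK18}. First, nilflows are distal, so every idempotent of $\beta T$ acts on them as the identity. Second, if $L/\Gamma$ is a nilmanifold, then the terms $L=L_1\supseteq L_2\supseteq\dotsm$ of the lower central series are closed, and $\Gamma\cap L_j$ is cocompact in $L_j$.

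\begin{lem}\label{nilcentral}
Let $k\ge1$ and $a\equiv_k1$. Then $ac\equiv_{k+1}ca$ for every $c\in\beta T$.
\end{lem}

\begin{proof}
Let $X=L/\Gamma$ be a $(k+1)$-step nilflow given by $\tau\colon T\to L$. Put
\[
M=\{(l,l')\in L\times L\,|\,l^{-1}l'\in L_2\},\qquad
\Lambda=M\cap(\Gamma\times\Gamma),\qquad
Z=\{(\zeta,\zeta)\,|\,\zeta\in L_{k+1}\}.
\]
By the second fact above, $\Lambda$ is cocompact in $M$, and $\Lambda\cap Z$ is cocompact in the central subgroup $Z$. The groups $\{(l,l')\,|\,l\in L_j,\ l^{-1}l'\in L_{j+1}\}$, $1\le j\le k+1$, form a central series that descends from $M$ to $Z$. Hence $M/Z$ has class at most $k$, and $M/Z\Lambda$ is a $k$-step nilmanifold.

Let $x\in X$, and write $x=l_0\Gamma$ and $cx=l_1\Gamma$. Let $T$ act on $M/\Lambda$ and on $M/Z\Lambda$ through the homomorphism
\[
g\mapsto\bigl(l_0^{-1}\tau(g)l_0,\ l_1^{-1}\tau(g)l_1\bigr)\in M.
\]
Since $a\equiv_k1$, the element $a$ fixes the base point of $M/Z\Lambda$. It therefore sends the base point of $M/\Lambda$ to $(\zeta,\zeta)\Lambda$ for some $\zeta\in L_{k+1}$.

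The map $(l,l')\Lambda\mapsto(l_0l\Gamma,l_1l'\Gamma)$ from $M/\Lambda$ to $X\times X$ is continuous and $T$-equivariant. So $ax=\zeta x$ and $a(cx)=\zeta(cx)$. Translation by the central element $\zeta$ is a homeomorphism that commutes with $T$, and hence with $c$. Thus $a(cx)=c(\zeta x)=c(ax)$.
\end{proof}

\begin{rA}
For every sequence $P$ in $T$ there is $q\in\mathrm{cls}_{\beta T}SG_d(P)$ that acts as the identity on every $d$-step nilflow. In particular, every $\mathrm{Nil}_d$-$\mathrm{Bohr}_0$ set is an $SG_d^*$-set.
\end{rA}

\begin{proof}
Apply $\S\ref{sec2}$ with $m=d$ and $H=\{0\}$. We show by induction on $k\le d$ that the break is removable in $\Sigma_k$ modulo $\equiv_k$.

A $1$-step nilflow is a rotation of a compact abelian group, on which $u_1$ and $v_1$ act as mutually inverse translations. So $b\equiv_11$, and for $k=1$ we may take $f=z=1$.

Suppose the claim holds for some $k<d$, and take $f,a,e,u,v$ from Lemma~\ref{step}. The idempotent $f$ acts trivially on all nilflows, so $a\equiv_k1$. By Lemma~\ref{nilcentral},
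\[
(ufv)ae\equiv_{k+1}uvae\equiv_{k+1}(uav)e.
\]
Lemma~\ref{step}(3) completes the induction.

Lemma~\ref{close} now gives $q\in\cls SG_d(P)$ with $q^2\equiv_dq$. On a distal flow $q$ acts injectively, so $q\equiv_d1$. If $U$ is a neighborhood of a point $x$ of a $d$-step nilflow, then $qx=x$ gives $N(x,U)\in q$. Hence $N(x,U)$ meets $SG_d(P)$.
\end{proof}

\begin{rB}
Let $(\mathbb Z,X)$ be a minimal flow on a compact metric space. A point of $X$ is $d$-step a.a. if and only if it is $SG_d^*$-recurrent.
\end{rB}

\begin{proof}
Let $x$ be $d$-step a.a., let $P$ be a sequence of integers, and take $q$ from Theorem~\ref{thmA}. The flow $X/\RP^{[d]}$ is an inverse limit of $d$-step nilflows, so $q$ acts trivially on it. Thus $qx\in\RP^{[d]}[x]=\{x\}$. It follows that $N(x,U)$ meets $SG_d(P)$ for every neighborhood $U$ of $x$.

For the converse we use the following theorem of Huang, Shao and Ye~\cite{HSY}: if $y\in\RP^{[d]}[x]$ and $V$ is a neighborhood of $y$, then $N(x,V)$ contains $SG_d(P)$ for some infinite sequence $P$. If $x$ is not $d$-step a.a., choose such a $y\ne x$, and disjoint neighborhoods $U$ of $x$ and $V$ of $y$. Then $N(x,U)$ misses this set $SG_d(P)$.
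\end{proof}

\section{Multiple recurrence in minimal flows}\label{sec4}

An arbitrary minimal flow has no central series. In its place we use the fact that elements acting in different coordinates of a product commute.

\begin{rC}
Let $G$ be an abelian group, let $(p_{j,n})_{n\ge1}$, $0\le j\le d$, be sequences in $G$, and let $C\subseteq G$ be central. Then there are $g\in G$ and a $d$-connected set $\alpha$ such that $g+p_{j,\alpha}\in C$ for $0\le j\le d$. Consequently, if $(G,X)$ is a minimal flow and $U\subseteq X$ is open and non-empty, there are $x\in X$ and a $d$-connected $\alpha$ with $p_{j,\alpha}x\in U$ for all $j$.
\end{rC}

\begin{proof}
Let $\varepsilon$ be a minimal idempotent of $\beta G$ with $C\in\varepsilon$. Put $T=G^{d+1}$. Let $\pi_0,\dotsc,\pi_d\colon T\to G$ be the projections and let $\iota\colon G\to T$ be the diagonal embedding. These maps extend to continuous homomorphisms of the Stone--\v{C}ech compactifications. We apply $\S\ref{sec2}$ with
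\[
m=d,\qquad p_n=(p_{0,n},\dotsc,p_{d,n}),\qquad H=\iota(G),\qquad\theta=\iota(\varepsilon).
\]
In \eqref{letters} we choose
\[
h_1=\iota\pi_0s_1,\qquad h_1'=-\iota\pi_1s_1,\qquad h_i=-h_i'=\iota\pi_is_i\quad(2\le i\le d).
\]
With $\rho=\lim_{t\to\mathfrak t}(\pi_0s_1(t)-\pi_1s_1(t))\in\beta G$, this gives
\begin{equation}\label{coords}
\pi_0(u_1)=\pi_1(v_1)=1,\qquad\pi_1(u_1)=\pi_0(v_1)=\rho,\qquad\pi_i(u_i)=\pi_i(v_i)=1\quad(2\le i\le d).
\end{equation}
Write $p\approx_kp'$ if $\pi_j(p)=\pi_j(p')$ for $0\le j\le k$. This is a congruence. We show by induction on $k\le d$ that the break is removable in $\Sigma_k$ modulo $\approx_k$.

By \eqref{coords}, $\pi_0(b)=\rho\varepsilon$ and $\pi_1(b)=\varepsilon\rho$. Use (S2) to choose $c\in\beta G$ with $c\varepsilon\rho\varepsilon=\varepsilon$, and put $z=\iota(c\varepsilon)\in\Sigma_1$. Then $\pi_0(zb\theta)=\pi_1(zb\theta)=\varepsilon$. So $zb\theta\approx_1\theta$, which is the case $k=1$.

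Suppose the claim holds for some $k<d$, and take $f,a,e,u,v$ from Lemma~\ref{step}. We check that
\begin{equation}\label{commid}
(ufv)ae\approx_{k+1}(uav)e.
\end{equation}
For $j\le k$ we have $\pi_j(a)=\pi_j(f)$, so $\pi_j$ maps both sides to $\pi_j(ufve)$. The map $\pi_{k+1}$ sends $u$ and $v$ to $1$, so it maps both sides to $\pi_{k+1}(ae)$. This proves \eqref{commid}, and Lemma~\ref{step}(3) completes the induction.

Take $q$ from Lemma~\ref{close}. Each $\pi_j(q)$ is an idempotent in the group $\varepsilon(\beta G)\varepsilon$, and so equals $\varepsilon$. Hence $C^{d+1}\in q$. Therefore $C^{d+1}$ meets $H+SG_d(P)$, which is the first assertion.

For the second assertion, pick $x_0\in U$. In a minimal flow every point is fixed by some minimal idempotent, so $C=N(x_0,U)$ is central. Take $x=gx_0$.
\end{proof}

The bound $d$ is optimal, even for arithmetic progressions.

\begin{exa}[{cf.~\cite{Ko}}]\label{exa}
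Let $d\ge2$. Let $G=\bigoplus_{n\ge1}\mathbb Z$ have basis $(\mathbf e_n)$, and put $p_{j,n}=j\mathbf e_n$. Color $x=(x_n)\in G$ by the residue modulo $d!+1$ of
\[
\Phi(x)=\sum_{n\ge1}x_n\prod_{i=1}^{d-1}(x_n-x_{n+i}).
\]
The number $\Phi(\mathbf e_\alpha)$ counts the $n\in\alpha$ for which $n+1,\dotsc,n+d-1\notin\alpha$. It equals $1$ when $\alpha$ is $(d-1)$-connected. Since $\Phi$ is homogeneous of degree $d$, such an $\alpha$ satisfies
\[
\sum_{j=0}^d(-1)^{d-j}\binom dj\Phi(x+j\mathbf e_\alpha)=d!\qquad\textrm{for all }x\in G.
\]
So the points $x+j\mathbf e_\alpha$, $0\le j\le d$, never have the same color.

Now take an invariant probability measure on the orbit closure of this coloring. For some color, the set of colorings that take this color at $0$ has positive measure. That set shows that Theorem~\ref{thmD} also fails for $(d-1)$-connected sets.
\end{exa}

\section{Multiple recurrence in measure-preserving systems}\label{sec5}

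This section proves Theorems~\ref{thmD} and \ref{thmE}. We use no structure theory of measure-preserving systems. The only property of correlation functions that we need is that they become constant after finitely many van der Corput differentiations.

For a bounded function $\phi$ on $T$ and $p\in\beta T$, put $(p\phi)(g)=\lim_{x\to p}\phi(g+x)$. Then $p'(p\phi)=(p'p)\phi$ and $(p\phi)(p')=\phi(p'p)$. Inner products are linear in the first variable.

\subsection{Functions of finite level}

\begin{sn}
Let $\mathcal C_0$ be the set of constant functions on $T$ of modulus at most $1$. For $k\ge1$, a \textit{pair of level $k$} consists of a map $F$ from $T$ to the unit ball of a Hilbert space and a vector $\xi$ in that ball, such that
\[
\bigl(x\mapsto\langle F(g+x),F(g'+x)\rangle\bigr)\in\mathcal C_{k-1}\qquad\textrm{for all }g,g'\in T.
\]
Let $\mathcal C_k$ be the set of functions $g\mapsto\langle F(g),\xi\rangle$ that arise from such pairs. Write $p\sim_kp'$ if $\phi(p)=\phi(p')$ for all $\phi\in\mathcal C_k$.
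\end{sn}

\begin{lem}\label{levels}
The following hold for every $k\ge0$.
\begin{enumerate}
\item[$(1)$] $\mathcal C_k\subseteq\mathcal C_{k+1}$, and $\mathcal C_k$ is closed under translations and under pointwise limits along ultrafilters.
\item[$(2)$] The relation $\sim_k$ is a congruence with closed classes.
\item[$(3)$] Let $R_0,\dotsc,R_k$ be commuting measure-preserving actions of $T$ on a probability space $(X,\mu)$, and let $f_0,\dotsc,f_k$ be measurable functions bounded by $1$. Then $g\mapsto\int\prod_{j=0}^kf_j\circ R_j^g\,d\mu$ belongs to $\mathcal C_k$.
\end{enumerate}
\end{lem}

\begin{proof}
(1). The inclusion and the translation invariance follow by induction on $k$. For limits, take the ultraproduct of the given pairs. Its inner product functions are pointwise limits of members of $\mathcal C_{k-1}$, so induction applies again.

(2). The classes are closed because each $\phi$ is continuous on $\beta T$. Let $p\sim_kp'$ and $\phi\in\mathcal C_k$. Translation invariance gives $p\phi=p'\phi$, so $\phi(cp)=\phi(cp')$. By (1) we have $c\phi\in\mathcal C_k$, so $\phi(pc)=\phi(p'c)$.

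(3). The case $k=0$ is clear. For $k\ge1$, replace each $R_j^g$ by $R_j^gR_0^{-g}$, which does not change the integral. We may thus assume that $R_0$ is trivial. Take $F(g)=\prod_{j=1}^kf_j\circ R_j^g$ and $\xi=\overline{f_0}$ in $L^2(\mu)$. Then
\[
\langle F(g+x),F(g'+x)\rangle=\int\prod_{j=1}^k\Bigl((f_j\circ R_j^g)\,\overline{(f_j\circ R_j^{g'})}\Bigr)\circ R_j^x\,d\mu .
\]
As a function of $x$ this is a correlation with $k$ factors, so it lies in $\mathcal C_{k-1}$ by induction.
\end{proof}

The next lemma takes the place of Lemma~\ref{nilcentral}. Weak limits can lose norm, and the hypothesis on $r$ is there to rule this out.

\begin{lem}\label{central}
Let $k\ge1$, let $f\in\beta T$ be an idempotent, and let $a,r\in\beta T$ satisfy
\[
a\sim_{k-1}f,\qquad fa=a,\qquad fr=r,\qquad r\in(\beta T)\,ar.
\]
Then $acr\sim_kfcar$ for every $c\in\beta T$.
\end{lem}

\begin{proof}
\textit{Step 1: translating a pair.} Let $(F,\xi)$ be a pair of level $k$. Put $\phi=\langle F(\cdot),\xi\rangle$ and $K(g,g')=\langle F(g),F(g')\rangle$. For $p\in\beta T$ the kernel
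\[
K_p(g,g')=\lim_{x\to p}K(g+x,g'+x)
\]
is positive semidefinite. So there is a Hilbert space $\mathcal H_p$, densely spanned by vectors $F_p(g)$ with $\langle F_p(g),F_p(g')\rangle=K_p(g,g')$. For finite linear combinations we have
\[
\Bigl|\sum_i\lambda_i(p\phi)(g_i)\Bigr|=\lim_{x\to p}\Bigl|\Bigl\langle\sum_i\lambda_iF(g_i+x),\xi\Bigr\rangle\Bigr|\le\|\xi\|\,\Bigl\|\sum_i\lambda_iF_p(g_i)\Bigr\|.
\]
Hence there is a unique $\xi_p\in\mathcal H_p$ with $p\phi=\langle F_p(\cdot),\xi_p\rangle$, and $\|\xi_p\|\le\|\xi\|$. By Lemma~\ref{levels}(1), the pair $(F_p,\xi_p)$ has level $k$. Applying the same construction to this pair and to $p'$ yields $(F_{p'p},\xi_{p'p})$. In particular $\|\xi_{p'p}\|\le\|\xi_p\|$. Since $r\in(\beta T)ar$, we conclude that $\|\xi_{ar}\|=\|\xi_r\|$.

\textit{Step 2: normalization.} We now rename $(F_r,\xi_r)$ as $(F,\xi)$ and $r\phi$ as $\phi$, and we let $\mathcal H$ be the closed span of $F(T)$. The goal becomes
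\[
\phi(ac)=\phi(fca).
\]
Since $fr=r$, we have $K_f=K$. Since $a\sim_{k-1}f$, we also have $K_a=K$. So we may identify $F_a$ with $F$. Then $\zeta=\xi_a$ is a vector of $\mathcal H$ with $\|\zeta\|=\|\xi\|$ and $a\phi=\langle F(\cdot),\zeta\rangle$. Using $fa=a$, we obtain
\begin{equation}\label{weak}
\lim_{x\to a}\langle F(g+x),\xi\rangle=\langle F(g),\zeta\rangle=\lim_{x\to f}\langle F(g+x),\zeta\rangle\qquad(g\in T).
\end{equation}

\textit{Step 3: approximation.} Let $\eta>0$. Choose a finite sum $D(x)=\sum_i\lambda_iF(g_i+x)$ with $\|D(0)-\zeta\|<\eta$. Because $K_a=K_f=K$, the norm $\|D(x)\|$ tends to $\|D(0)\|$ both along $a$ and along $f$. Expanding the squares and using \eqref{weak} and $\|\xi\|=\|\zeta\|$, we find
\begin{equation}\label{approx}
\lim_{x\to a}\|D(x)-\xi\|^2=\lim_{x\to f}\|D(x)-\zeta\|^2=\|D(0)-\zeta\|^2<\eta^2.
\end{equation}
Define
\[
\psi(x)=\lim_{y\to c}\langle F(x+y),D(x)\rangle=\sum_i\overline{\lambda_i}\,\lim_{y\to c}K(y+x,g_i+x).
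\]
By Lemma~\ref{levels}(1), $\psi$ is a linear combination of members of $\mathcal C_{k-1}$. Hence $\psi(a)=\psi(f)$. On the other hand,
\[
\phi(ac)=\lim_{x\to a}\lim_{y\to c}\langle F(x+y),\xi\rangle,\qquad
\phi(fca)=\lim_{x\to f}\lim_{y\to c}\langle F(x+y),\zeta\rangle .
\]
By \eqref{approx}, these two numbers lie within $\eta$ of $\psi(a)$ and $\psi(f)$ respectively. As $\eta$ was arbitrary, they are equal.
\end{proof}

\subsection{The transfer principle}

\begin{thm}\label{transfer}
For every sequence $P$ in $T$ there are $q\in\mathrm{cls}_{\beta T}SG_{d+1}(P)$ and an idempotent $\omega\in\beta T$ such that $\phi(q)=\phi(\omega)$ for all $\phi\in\mathcal C_d$.
\end{thm}

\begin{proof}
Apply $\S\ref{sec2}$ with $m=d+1$ and $H=\{0\}$. We show by induction on $k\le d+1$ that the break is removable in $\Sigma_k$ modulo $\sim_{k-1}$. For $k=1$ there is nothing to prove, since $\sim_0$ has a single class.

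Suppose the claim holds for some $k\le d$, and take $f,a,e,u,v$ from Lemma~\ref{step}. By (S2) there are $c_1,c_2\in\Sigma_{k+1}$ with
\[
c_1(ufv)e=e,\qquad c_2(uav)e=e.
\]
Put $r=fve$. Then $fr=r$ and $ar=ave$. Hence $c_2u\,ar=e$, and so $r=(fvc_2u)\,ar$. Thus Lemma~\ref{central} applies. Taking $c=c_1u$, for which $cr=e$, we get
\[
ae=acr\sim_kfcar=\bigl(fc_1(uav)\bigr)e.
\]
The element $fc_1(uav)$ lies in $\Sigma_{k+1}$. Lemma~\ref{step}(3), with $y=1$, completes the induction.

Lemma~\ref{close} gives $q\in\cls SG_{d+1}(P)$ with $q^2\sim_dq$. By Lemma~\ref{levels}(2), the class of $q$ is then a closed subsemigroup of $\beta T$. By (S1) it contains an idempotent $\omega$.
\end{proof}

\begin{note}
Here one more residue class is used than in $\S\ref{sec3}$ and $\S\ref{sec4}$. On a unitary representation, the break acts as $BB^*$, where $B$ is a weak limit of unitary operators. In general this is not the identity, so the induction has to start one level lower. This is the obstacle in Question~\ref{que}.
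\end{note}

\subsection{Two applications of the transfer principle}

We use the density Hales--Jewett theorem~\cite{FK91}: for all $d$ and $\delta>0$ there is $M$ such that every subset of $\{0,\dotsc,d\}^M$ of density at least $\delta/2$ contains a combinatorial line. Fix such an $M$ and put $c_0=\delta/(2(d+2)^M)$.

Let $R_1,\dotsc,R_d$ be commuting measure-preserving actions of $T$ on $(X,\mu)$, let $R_0$ be the trivial action, and let $\mu(A)\ge\delta$. We recall why the function $\phi(g)=\mu(\bigcap_{j=0}^dR_j^{-g}A)$ satisfies
\begin{equation}\label{dhj}
\max_{\alpha\subseteq\{1,\dotsc,M\}}\phi(g_\alpha)\ge c_0\qquad\textrm{for all }g_1,\dotsc,g_M\in T.
\end{equation}
For $w\in\{0,\dotsc,d\}^M$ put $A_w=\prod_iR_{w_i}^{-g_i}A$. The points that lie in at least a proportion $\delta/2$ of the sets $A_w$ form a set of measure at least $\delta/2$. Each such point lies in all the sets $A_w$ along some combinatorial line. There are at most $(d+2)^M$ lines, so for one of them the intersection has measure at least $c_0$. This measure equals $\phi(g_\alpha)$, where $\alpha$ is the set of active coordinates of the line.

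\begin{proof}[Proof of Theorem~\ref{thmD}]
Put $c=c_0/2$, and suppose that for every $N$ there is a counterexample. Let $T=\bigoplus_{n\ge1}\mathbb Z$, with basis $P=(\mathbf e_n)$. In the $N$th counterexample define actions $R_j$ of $T$ by letting $\mathbf e_n$ act as $R_{j,n}$ for $n\le N$ and trivially for $n>N$. Let $\phi_N$ be the corresponding function in \eqref{dhj}. Let $\phi$ be the pointwise limit of the $\phi_N$ along a non-principal ultrafilter on $\mathbb N$.

By Lemma~\ref{levels}, $\phi\in\mathcal C_d$. The inequality \eqref{dhj} passes to the limit. By the choice of the counterexamples, $\phi\le c$ on $SG_{d+1}(P)$. So Theorem~\ref{transfer} gives an idempotent $\omega$ with $\phi(\omega)\le c<c_0$. By (S3), the set $\{g\,|\,\phi(g)<c_0\}$ contains all the finite sums of some sequence. This contradicts \eqref{dhj}.
\end{proof}

For polynomials we need one more lemma. Its proof is Bergelson's PET induction~\cite{Be}.

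\begin{lem}\label{pet}
For all $l$ and $D$ there is $k\ge1$ such that $\mathcal C_k$ contains every function
\[
n\mapsto\int\prod_{j=1}^lf_j\circ R^{Q_j(n)}\,d\mu\qquad(n\in\mathbb Z).
\]
Here $R$ is a measure-preserving action of some $\mathbb Z^r$, the $f_j$ are bounded by $1$, and the $Q_j\colon\mathbb Z\to\mathbb Z^r$ are polynomials of degree at most $D$.
\end{lem}

\begin{proof}
Let $w_i$ be the number of distinct leading coefficients among the $Q_j$ of degree $i$. Order the weights $w=(w_D,\dotsc,w_1)$ lexicographically. We show by induction on $w$ that, for every $l$, the level is bounded in terms of $w$ and $l$. This suffices, since a family of at most $l$ polynomials has only finitely many possible weights.

If $w=0$, the function is constant. Otherwise, let $F(n)$ be the product of the factors with non-constant $Q_j$, and let $\overline\xi$ be the product of the other factors. For fixed $g,g'$, the function $n\mapsto\langle F(g+n),F(g'+n)\rangle$ has the same form as the original one. It involves at most $2l$ polynomials, all non-constant, and has the same weight $w$.

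Subtract from all these polynomials one of them that has the least degree, say $i$. This does not change the integral. It lowers $w_i$ by one and does not affect $w_{i'}$ for $i'>i$. The new weight is therefore smaller than $w$, and it ranges over a finite set that depends only on $l$ and $D$. By induction, the level of this function is bounded independently of $g$ and $g'$. Adding one to the bound gives a bound for the original function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmE}]
Let $\phi(n)$ be the measure in the statement. By Lemma~\ref{pet}, $\phi\in\mathcal C_k$ for some $k$ that depends only on $l$ and $D$. Put $m=k+1$.

We use the main theorem of Bergelson and McCutcheon~\cite{BM} in its IP-limit form: for every sequence $(g_n)$ of integers there is an IP-ring along which $\phi(g_\alpha)$ has a positive IP-limit. In particular, $\phi(g_\alpha)$ does not tend to $0$ as $\min\alpha\to\infty$. It follows that $\phi(\omega)>0$ for every idempotent $\omega\in\beta\mathbb Z$. Indeed, otherwise (S3) applied to the sets $B_i=\{n\,|\,\phi(n)<1/i\}$ would give a sequence with $\phi(g_\alpha)<1/\min\alpha$ for all $\alpha$.

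Given a sequence $P$, Theorem~\ref{transfer} now yields $q\in\cls SG_m(P)$ with $\phi(q)>0$. Hence $\phi$ is positive at some point of $SG_m(P)$.
\end{proof}

\end{document}
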